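# Stafford's theorems for differential operators on Stein manifolds

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification (2020):* 32C38, 16S32, 32E10, 19B10

## Introduction

In algebraic terms, a system of linear partial differential equations for one unknown function is a left ideal in a ring of differential operators. In 1978 J. T. Stafford [Sta] found that, for polynomial coefficients, the number of equations needed does not grow with the number of variables: *Every left ideal of the Weyl algebra $A_n(\mathbb C)$ is generated by two elements, and $A_n(\mathbb C)$ has stable rank two.* He also conjectured that finitely generated torsion modules over $A_n(\mathbb C)$ are cyclic. This was proved in 2026 by Albert, Moser and Philipp [AMP]. Expositions and constructive versions of Stafford's theorems are given in [Bjö, HSc, Ley], and versions for smooth affine varieties in [CHo].

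Can polynomials be replaced by holomorphic functions? Caro and Levcovitz [CLe] proved the two-generator theorem for coefficients in the fraction field of a power series ring. Quadrat and Robertz [QRo] treated ordinary differential operators with power series coefficients. These works leave open the case of power series in several variables. We know of no result for coefficients holomorphic on a whole Stein manifold $X$, even for $X=\mathbb C^n$. The ring $D(X)$ of such operators is neither Noetherian nor simple, and Stafford's argument does not apply to it.

In this paper we decide which of these statements hold for $D(X)$: *The stable rank of $D(X)$ is two for every connected Stein manifold $X$. The two-generator theorem for finitely generated left ideals holds if and only if $\dim X=1$. A finitely generated torsion module is cyclic if its generators satisfy equations whose orders of vanishing are bounded on $X$, and this condition cannot be omitted.* In contrast, the stable rank of the commutative ring $\mathcal O(X)$ is $[\dim X/2]+1$ [Bru]. As an application, stably isomorphic vector bundles of rank at least two on $X$ are isomorphic by means of a differential operator.

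The idea of inverting differential operators by linear algebra on jets and general position is due to Gromov [Gro, 2.3.8], who applied it to generic underdetermined operators. Our operators are arbitrary. We combine a dimension count with the differentiation of a relation along a family, as in Terracini's classical lemma on secant varieties. To pass from local to global statements we prove a general position theorem which holds at all prime ideals of $\mathcal O(X)$, and not only at the points of $X$.

## 1. The results.

Throughout, $X$ is a connected Stein manifold of dimension $n\ge1$ and $\mathcal O=\mathcal O(X)$. Differential operators are linear, holomorphic and of finite order. We write $D=D(X)$ for the ring of scalar operators and $F_pD$ for those of order at most $p$. Modules are left modules.

For a holomorphic section $\sigma$ of a vector bundle, $\nu_x(\sigma)$ denotes its order of vanishing at $x$. This applies in particular to an operator $P=\sum a_\alpha\partial^\alpha$, for which $\nu_x(P)=\min_\alpha\nu_x(a_\alpha)$.

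**1.1 Definition.** *A section $\sigma$ has* bounded vanishing order *if $\sup_{x\in X}\nu_x(\sigma)<\infty$. A $D$-module is* uniformly torsion *if it has a finite set of generators, each of which is annihilated by an operator of bounded vanishing order.*

An operator whose principal symbol is nonzero at every point of $X$ has bounded vanishing order. So does the restriction of any nonzero operator to a relatively compact domain.

**1.2 Theorem.** *Let $M$ be a uniformly torsion $D$-module and let $b_0,\dots,b_l$ generate $M$. There are $Q_1,\dots,Q_l\in D$ such that the single element*
$$b_0+Q_1b_1+\cdots+Q_lb_l$$
*generates $M$. In particular, $M$ is cyclic.*

The next result has no hypothesis on vanishing orders. We denote the trivial line bundle by $\mathbf 1$.

**1.3 Theorem.** *Let $E\to X$ be a holomorphic vector bundle of rank at least two. Let $\Phi\colon\mathbf 1\to E$ and $a\in D$ be differential operators such that $(\Phi,a)\colon\mathbf 1\to E\oplus\mathbf 1$ has a differential left inverse. Then there is a differential operator $\Psi\colon\mathbf 1\to E$ such that $\Phi+\Psi a$ has a differential left inverse.*

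For trivial $E$ of rank $r\ge2$ this says the following. If $P_1,\dots,P_r,a$ generate the left ideal $D$, then so do $P_1+Q_1a,\dots,P_r+Q_ra$ for suitable $Q_i\in D$. This is Bass's condition for the stable rank to be at most two.

**1.4 Corollary.** *(a) The ring $D$ has stable rank two. Stably free $D$-modules of finite rank at least two are free.*

*(b) Let $E,E'$ be holomorphic vector bundles of rank at least two on $X$ such that $E\oplus\mathbf 1^k$ and $E'\oplus\mathbf 1^k$ are topologically isomorphic for some $k$. Then there is a differential operator $E'\to E$ with a two-sided differential inverse.*

*Example 1.* On the quadric $\{\sum_{i=1}^r z_iw_i=1\}\subset\mathbb C^{2r}$, $r\ge3$, let $E$ be the kernel of $(z_1,\dots,z_r)\colon\mathbf 1^r\to\mathbf 1$. This bundle is topologically nontrivial, since $U(r)\to S^{2r-1}$ has no section [Bot]. It is stably trivial, so it is trivialized by a differential operator.

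**1.5 Theorem.** *(a) If $n=1$, every finitely generated left ideal of $D$ is generated by two elements.*

*(b) If $n\ge2$, then for every $k$ there is a left ideal of $D$ which is generated by $k$ functions and cannot be generated by fewer than $k$ operators.*

*(c) In any dimension, a finitely generated left ideal which contains a function $h$ of bounded vanishing order is generated by $h$ and one further operator.*

*(d) In any dimension and for every $k$ there is a torsion $D$-module whose minimal number of generators is $k$.*

The phenomena in (b) and (d) occur only at infinity:

**1.6 Corollary.** *Let $U\Subset X$ be a connected Stein domain. If $I\subset D$ is a finitely generated left ideal, then $D(U)I$ is generated by two elements. If $M$ is a finitely generated torsion $D$-module, then $D(U)\otimes_DM$ is cyclic. In particular, over $\mathbb C\{z_1,\dots,z_n\}[\partial_1,\dots,\partial_n]$ every left ideal has two generators and every finitely generated torsion module is cyclic.*

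We do not characterize the two-generated ideals when $n\geq 2$. We also do not treat projective $D$-modules other than those in Corollary 1.4.

Section 2 describes the plan of the proof. The three tools are developed in sections 3, 4 and 5, and they are combined in section 6 to prove Theorem 1.2. Theorem 1.3 and its corollary are proved in section 7, and the remaining results in section 8.

## 2. Outline of the proof of the main theorem.

Let $e_1,\dots,e_k$ be generators of $M$ as in Definition 1.1, and let $c=b_0+\sum Q_\nu b_\nu$, where the $Q_\nu$ have large order $m$. Since $M$ is torsion, a dimension count gives a nonzero operator $r$, of degree small compared with $m$, which annihilates $c$ to high order at a given point. For general $Q$ this relation persists when $Q$ varies. Differentiating it shows that $rQ'b_\nu$ lies approximately in $Dc$ for every $Q'$ of order at most $m$. Taking commutators reduces $r$ to $1$, and hence $b_\nu$ lies approximately in $Dc$. The exceptional $Q$ form a set of codimension greater than $n$ (section 3).

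It is not enough to do this at the points of $X$. For instance, let $u$ be an entire function on $\mathbb C$ with zeros of unbounded multiplicity. Then $\partial$ and $u$ generate the unit ideal at every point. But an identity $A\partial+Bu=1$, applied to the constant function, would give $B(u)=1$, which is impossible for $B$ of finite order. The obstruction is located at prime ideals of $\mathcal O$ which are not points.

We therefore take Taylor expansions at arbitrary prime ideals. In section 4 we show that approximate generation at all primes implies exact generation. In section 5 we show that a general $Q$ avoids the exceptional set at all primes simultaneously.

We use Cartan's Theorem B in the following form: a function which belongs locally to the ideal generated by finitely many elements of $\mathcal O$ belongs to it in $\mathcal O$. We also use that a holomorphic vector bundle on $X$ is generated by finitely many global sections.

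## 3. A counting lemma for formal operators.

Let $\kappa$ be an algebraically closed field of characteristic zero. Let $R=\kappa[[y_1,\dots,y_n]]$ with maximal ideal $\mathfrak m$, and let $F_p\subset R[\partial_1,\dots,\partial_n]$ be the operators of order at most $p$. Products of subspaces denote sums of products. By Leibniz's rule,
$$F_q\,\mathfrak m^lF_p\subset\mathfrak m^{l-q}F_{p+q}.\tag{3.1}$$

Order the pairs $(\alpha,\beta)\in\mathbb N^n\times\mathbb N^n$ first by increasing *weight* $|\beta|-|\alpha|$, then by decreasing $|\alpha|$, and then lexicographically. For $P=\sum c_{\alpha\beta}y^\beta\partial^\alpha\ne0$, let $\operatorname{in}(P)$ be the first pair with $c_{\alpha\beta}\neq0$.

Commuting a derivative past a variable creates only terms of the same weight and lower order. Hence
$$\operatorname{in}(PP')=\operatorname{in}(P)+\operatorname{in}(P'),\tag{3.2}$$
and $\operatorname{in}(P)$ is unchanged if $P$ is written with its coefficients on the right.

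**3.1 Lemma.** *If $0\ne\rho\in F_p$ and $\operatorname{in}(\rho)=(\alpha,\beta)$, then $1\in F_{p+|\beta|}\,\rho\,F_{|\beta|}$.*

*Proof.* Write $\rho=\sum\partial^\eta a_\eta$ with $a_\eta\in R$. The monomial $y^\beta$ occurs in $a_\alpha$. The iterated commutators of $\rho$ with the variables,
$$\rho^{(\gamma)}=\sum_{\eta\ge\gamma}\frac{\eta!}{(\eta-\gamma)!}\,\partial^{\eta-\gamma}a_\eta ,$$
lie in $R\rho R$. The binomial theorem gives
$$\alpha!\,a_\alpha=\sum_{|\gamma|\le p}\frac{(-1)^{|\gamma|}}{\gamma!}\,\partial^\gamma\rho^{(\alpha+\gamma)}\in F_p\,\rho\,R .$$
The derivative $\partial^{|\beta|}a_\alpha/\partial y^\beta$ is a unit of $R$. It is an iterated commutator of $a_\alpha$ with the $\partial_i$, so it lies in $F_{|\beta|}a_\alpha F_{|\beta|}$. ♠

Fix integers $k,s\ge1$, and let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $R[\partial]^k$. Suppose we are given
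$$d_1,\dots,d_k\in F_s\setminus\mathfrak m^{s+1}F_s,\qquad h\in R\setminus\mathfrak m^{s+1},\qquad b_0,\dots,b_l\in F_s^k .\tag{3.3}$$
For an integer $j\ge s$ put $m=10j$ and $L=16m$. For $s\le p\le 3m$ set
$$W_p=\sum_{i=1}^kF_{p-s}\,d_i\varepsilon_i+\mathfrak m^{L-p}F_p^k\ \subset F_p^k .$$
By (3.1) we have $F_qW_p\subset W_{p+q}$. For $Q=(Q_1,\dots,Q_l)\in F_m^l$ put $c(Q)=b_0+h\sum_\nu Q_\nu b_\nu$, and consider the condition
$$b_\nu\in F_m\,c(Q)+W_{3m}\qquad(\nu=1,\dots,l).\tag{3.4}$$
It depends only on the class of $Q$ in the finite dimensional space $V=(F_m/\mathfrak m^LF_m)^l$. It expresses the solvability of a finite linear system over $R/\mathfrak m^{13m}$, so it defines a constructible subset of $V$.

**3.2 Lemma.** *There is $j\ge s$, depending only on $n,k,s$, such that for any data (3.3) the set of $Q\in V$ violating (3.4) has codimension at least $n+1$.*

*Proof.* If $\operatorname{in}(d_i)=(\alpha_i,\beta_i)$, then $|\beta_i|-|\alpha_i|\le s$ and hence $|\beta_i|\le2s$. By (3.2), the operators $y^\beta\partial^\alpha d_i$ with $|\alpha|\le p-s$ and $|\beta|<L-p-2s$ are linearly independent modulo $\mathfrak m^{L-p}F_p$. Writing $[a]=\binom{a+n}{n}$, we obtain for $s\le p\le3m$
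$$\dim F_p^k/W_p\le k\bigl([p]\,[L-p-1]-[p-s]\,[L-p-1-2s]\bigr)\le Cj^{2n-1},$$
where $C$ depends only on $n,k,s$.

Let $A$ be the $\kappa$-span of the $y^\beta\partial^\alpha$ with $|\alpha|,|\beta|\le j$. Its dimension is $[j]^2\ge j^{2n}/(n!)^2$. We choose $j$ so large that
$$\dim A>nCj^{2n-1}.\tag{3.5}$$

It suffices to show that (3.4) holds on a dense open subset of every irreducible subvariety $Z\subset V$ of codimension at most $n$. Put $p=j+m+s\le12j$. The linear map
$$\mu_Q\colon A\to F_p^k/W_p,\qquad u\mapsto u\,c(Q),$$
depends affinely on $Q\in V$. Let $Q$ be a smooth point of $Z$ near which the rank of $\mu$ is constant on $Z$, and write $c=c(Q)$.

By (3.5) there is a nonzero $r\in\ker\mu_Q$. The kernels form a vector bundle on $Z$ near $Q$, so $r$ extends to a local section of this bundle. Differentiating along a tangent vector $Q'\in T_QZ$ gives
$$rh\sum_\nu Q'_\nu b_\nu\in Ac+W_p .$$
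Since $T_QZ$ has codimension at most $n$ in $V$, there are $w_1,\dots,w_n\in F_p^k$ such that
$$rh\,F_m\,b_\nu\subset Ac+W_p+\kappa w_1+\cdots+\kappa w_n\qquad(\nu=1,\dots,l).$$

Using (3.5) again, choose a nonzero $u\in A$ with $uw_i\in W_{p+j}$ for all $i$. The operator $\rho=urh\in F_{2j}$ then satisfies
$$\rho\,F_m\,b_\nu\subset F_{2j}\,c+W_{13j}.$$
By (3.2), $\operatorname{in}(\rho)=(\alpha,\beta)$ with $|\beta|\le2j+s\le3j$. Lemma 3.1 gives $1\in F_{5j}\,\rho\,F_{3j}$. Therefore
$$b_\nu\in F_{7j}\,c+W_{18j}\subset F_m\,c+W_{3m}.\qquad ♠$$

## 4. Taylor expansion at a prime ideal.

Fix a holomorphic embedding $z=(z_1,\dots,z_N)\colon X\to\mathbb C^N$ and finitely many holomorphic vector fields $v_a$ spanning $TX$. The $n\times n$ minors of the matrix $(v_a(z_i))$ have no common zero, so they generate the unit ideal of $\mathcal O$. We call each nonzero minor $g$ a *chart*.

After renumbering, the $n$ functions occurring in $g$ are $z_1,\dots,z_n$. They are local coordinates on $\{g\ne0\}$. By Cramer's rule the fields $\partial_i=\partial/\partial z_i$ are combinations of the $v_a$ with coefficients in $\mathcal O[1/g]$, so they are commuting derivations of this ring. Every $P\in D$ equals $\sum a_\alpha\partial^\alpha$ with $a_\alpha\in\mathcal O$, as one sees by applying $P$ to the monomials in $z_1,\dots,z_n$.

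Let $\mathfrak p$ be a prime ideal of $\mathcal O$, and choose a chart $g\notin\mathfrak p$. We use the same letter $\mathfrak p$ for the maximal ideal of $\mathcal O_{\mathfrak p}$, and we denote the residue field by $\kappa(\mathfrak p)$. We have $f^{p+1}P\in Df$ for $f\in\mathcal O$ and $P\in F_pD$. Hence $\mathcal O\setminus\mathfrak p$ is an Ore set in $D$, and the localization $M_{\mathfrak p}$ of a $D$-module is a module over $D_{\mathfrak p}=\mathcal O_{\mathfrak p}[\partial_1,\dots,\partial_n]$.

The *Taylor homomorphism*
$$\tau\colon\mathcal O_{\mathfrak p}\to\kappa(\mathfrak p)[[y]],\qquad\tau(f)=\sum_\alpha\frac{\partial^\alpha f\bmod\mathfrak p}{\alpha!}\,y^\alpha ,$$
commutes with the derivations, so it extends to differential operators. Set
$$\mathfrak p^{\langle l\rangle}=\tau^{-1}(\mathfrak m^l)=\{f\colon\partial^\alpha f\in\mathfrak p\text{ for all }|\alpha|<l\}.$$
These ideals satisfy the analogue of (3.1).

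**4.1 Lemma.** *If $P\in F_sD$ and $\nu_x(P)\le s$ for all $x\in X$, then $\tau(P)\notin\mathfrak m^{s+1}F_s$ at every prime.*

*Proof.* Consider the functions $v_{a_1}\cdots v_{a_q}(P(z^\beta))$ with $q\le s$ and $|\beta|\le s$. They have no common zero in $X$, so one of them is not in $\mathfrak p$. If all coefficients of $P$ were in $\mathfrak p^{\langle s+1\rangle}$, all these functions would be in $\mathfrak p$. ♠

**4.2 Lemma.** *The map $\mathcal O_{\mathfrak p}/\mathfrak p^{\langle l\rangle}\to\kappa(\mathfrak p)[[y]]/\mathfrak m^l$ induced by $\tau$ has a left inverse which is a ring homomorphism. Hence a linear system over the first ring is solvable if its image is solvable over the second.*

*Proof.* The gradients of the elements of $\mathfrak p$, taken modulo $\mathfrak p$, form a subspace of $\kappa(\mathfrak p)^n$. Choose $t_1,\dots,t_r\in\mathfrak p$ whose gradients are a basis of it. Renumber the variables so that $(\partial_it_a)_{i,a\le r}$ is invertible. Composing $\tau$ with the substitution $y_{r+1}=\cdots=y_n=0$ gives a homomorphism
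$$\tau'\colon\mathcal O_{\mathfrak p}\to\kappa(\mathfrak p)[y_1,\dots,y_r]/(y)^l .$$
It is onto the residue field, and the elements $\tau'(t_a)$ generate the maximal ideal, which is nilpotent. So $\tau'$ is surjective. It remains to show that $\ker\tau'=\mathfrak p^{\langle l\rangle}$.

For $i>r$ choose $\lambda_{ia}\in\mathcal O_{\mathfrak p}$ such that $\theta_i=\partial_i-\sum_{a\le r}\lambda_{ia}\partial_a$ annihilates $t_1,\dots,t_r$. Then $\theta_i\mathfrak p\subset\mathfrak p$ by the choice of the $t_a$. Every operator of order less than $l$ is an $\mathcal O_{\mathfrak p}$-combination of ordered products $\theta^\gamma\partial^\alpha$, where $|\gamma|+|\alpha|<l$ and $\alpha$ involves only the first $r$ variables. If $\tau'(f)=0$, then $\partial^\alpha f\in\mathfrak p$ for these $\alpha$, and so $\theta^\gamma\partial^\alpha f\in\mathfrak p$. Thus $f\in\mathfrak p^{\langle l\rangle}$. The opposite inclusion is clear. ♠

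The next lemma replaces Nakayama's lemma.

**4.3 Lemma.** *Let $e=(e_1,\dots,e_k)$ be a column of elements of a $D$-module $M$. Let $\mathfrak a\subset\mathcal O$ be their common annihilator and $\mathfrak p$ a minimal prime over $\mathfrak a$. Then there is no relation $e=Ge$ in $M_{\mathfrak p}$ in which $G$ is a matrix of operators of order at most $J$ with coefficients in $\mathfrak p^{\langle2J+1\rangle}$.*

*Proof.* Suppose there is such a relation. The derivatives of order at most $2J$ of the coefficients of $G$ generate a finitely generated ideal $\mathfrak b\subset\mathfrak p$. Since $\mathfrak p$ is minimal over $\mathfrak a$, some power $\mathfrak b^q$ annihilates $e$ in $M_{\mathfrak p}$.

Write the entries of $G^{2q}$ with coefficients on the right. Each term has the form $\partial^\gamma\prod_{i=1}^{2q}(\partial^{\gamma_i}a_i)$ up to a constant, where the $a_i$ are coefficients of $G$ and $\sum|\gamma_i|\le2qJ$. At least $q$ of the indices satisfy $|\gamma_i|\le2J$, so the product lies in $\mathfrak b^q$. Hence $e=G^{2q}e=0$ in $M_{\mathfrak p}$. This contradicts $\mathfrak a\subset\mathfrak p$. ♠

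## 5. General position in a Stein algebra.

We begin with an elementary statement about the points of $X$.

**5.1 Lemma.** *Let $\sigma_0,\dots,\sigma_q$ be sections of a holomorphic vector bundle with $\min_i\nu_x(\sigma_i)\le s$ for all $x\in X$. There are $f_1,\dots,f_q\in\mathcal O$ such that $\sigma_0+\sum f_i\sigma_i$ vanishes to order at most $s+n$ at every point.*

*Proof.* Let $(f_i)$ range over the space $V$ of $q$-tuples of polynomials in $z$ of degree at most $n$. For fixed $x$, the tuples for which the vanishing order exceeds $s+n$ form an affine subspace of $V$. It is empty if $\nu_x(\sigma_i)>s$ for all $i\ge1$.

Otherwise choose $i\geq1$ with $\nu_x(\sigma_i)\le s$ and an affine function $\zeta$ of $z$ with $\nu_x(\zeta)=1$. The sections $\sigma_i,\zeta\sigma_i,\dots,\zeta^n\sigma_i$ have distinct vanishing orders not exceeding $s+n$, so the subspace has codimension at least $n+1$. The bad pairs thus form an analytic subset of $X\times V$ of dimension less than $\dim V$. Its projection to $V$ has measure zero. ♠

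The following proposition is the main global step. We use the Briançon–Skoda theorem [BSk]: *if holomorphic germs at a point of an $n$-dimensional manifold satisfy $|b|\le C\sum|H_i|$, then $b^n$ belongs to the ideal generated by the $H_i$.*

**5.2 Proposition.** *Let $0\neq g\in\mathcal O$, let $B\subset\mathcal O[1/g]$ be a finitely generated $\mathbb C$-algebra, and let $T\subset\operatorname{Spec}B\times\mathbb A^q$ be a constructible set. Assume that for every prime $\mathfrak p$ of $\mathcal O[1/g]$ the fibre of $T$ over $\mathfrak p\cap B$ has codimension at least $n+1$. Then for almost every $t\in\mathbb C^q$ we have $(\mathfrak p\cap B,t)\notin T$ for all primes $\mathfrak p$ of $\mathcal O[1/g]$.*

*Proof.* The points of $\operatorname{Spec}B$ over which the fibre has codimension at most $n$ form a constructible set. Removing these fibres, we may assume that all fibres have codimension at least $n+1$. If $q\le n$ there is nothing to prove.

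By Noetherian induction it suffices to show the following. For each prime $\mathfrak q$ of $B$ there is $b\in B\setminus\mathfrak q$ such that, for almost every $t$, the conclusion holds for all primes $\mathfrak p$ which contain $\mathfrak q$ and do not contain $b$.

Apply Noether normalization to the closure of the fibre of $T$ over $\mathfrak q$. After a linear change of coordinates with complex coefficients, write $t=(t',t'')$ with $t'=(t_1,\dots,t_{n+1})$. We obtain polynomials $H_i(t_i,t'')$, $1\le i\le n+1$, monic in $t_i$, which vanish on this fibre.

Clear denominators and apply Chevalley's theorem. We may then assume that $H_i\in B[t_i,t'']$, that all $H_i$ have the same leading coefficient $b\in B\setminus\mathfrak q$, and that they vanish on the part of $T$ lying over $V(\mathfrak q)\setminus V(b)$. Multiplying by a power of $g$, we may also assume that the coefficients, including $b$, belong to $\mathcal O$. It is now enough to prove that for almost every $t$
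$$b^n\in\bigl(H_1(t),\dots,H_{n+1}(t)\bigr)\subset\mathcal O.\tag{5.1}$$

Fix $t''$. Let $\phi_i\colon X\to\mathbb C^{\delta_i+1}$ be the vector of coefficients of $H_i$ as a polynomial in $t_i$. Note that $\|\phi_i\|\ge|b|$. Let
$$\widetilde X\subset X\times\mathbb P^{\delta_1}\times\cdots\times\mathbb P^{\delta_{n+1}}$$
be the closure of the graph of $([\phi_1],\dots,[\phi_{n+1}])$ over $\{b\ne0\}$. It is an analytic set of dimension $n$, proper over $X$.

Each point of $\widetilde X$ determines $n+1$ nonzero polynomials in one variable, up to scalars. The pairs $(\tilde x,t')$ such that $t_i$ is a root of the $i$-th polynomial for every $i$ form an analytic set with finite fibres over $\widetilde X$. This set has dimension at most $n$, so its projection to $\mathbb C^{n+1}$ has measure zero.

For $t'$ outside the projection, $\sum_i|H_i(t)|/\|\phi_i\|$ extends to a positive continuous function on $\widetilde X$. Consequently, for every compact set $K\subset X$ there is a constant $C_K$ with
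$$|b|\le C_K\sum_i|H_i(t)|\quad\text{on }K.\tag{5.2}$$
The set of all $t\in\mathbb C^q$ with this property is a Borel set, so it has full measure by Fubini's theorem. Finally, (5.2) implies (5.1) by the Briançon–Skoda theorem and Theorem B. ♠

## 6. Proof of Theorem 1.2.

We prove a more flexible statement, which will also give Theorem 1.3.

**6.1 Proposition.** *Let $M$ be a $D$-module generated by $e_1,\dots,e_k$, and let $s\ge1$. Assume that $d_i\in F_sD$ annihilates $e_i$, that $h\in\mathcal O$, and that $\nu_x(d_i)\le s$ and $\nu_x(h)\le s$ for all $i$ and $x$. Let $b_0,\dots,b_l\in\sum_iF_sD\,e_i$.*

*There are an integer $m$, depending only on $n,k,s$, and operators $Q_1,\dots,Q_l\in F_mD$ with the following property. If $\overline M$ is a quotient of $M$ in which*

*(i) $c=b_0+h\sum_\nu Q_\nu b_\nu$ is zero, and*

*(ii) every $e_i$ belongs to $\sum_{\nu\ge1}F_{m+s}D\,b_\nu$,*

*then $\overline M=0$.*

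*Proof.* Let $j$ be given by Lemma 3.2, and put $m=10j$ and $L=16m$. Represent each $b_\nu$ by a vector in $(F_sD)^k$. Let $\mathcal Q\subset F_mD$ be the finite dimensional space spanned by the operators $z^\beta v_{a_1}\cdots v_{a_p}$ with $|\beta|<L$ and $p\le m$. Choose a linear parametrization $t\mapsto Q(t)$ of $\mathcal Q^l$ by $\mathbb C^q$.

Fix a chart $g$ and a prime $\mathfrak p\not\ni g$, and let $\kappa$ be the algebraic closure of $\kappa(\mathfrak p)$. By Lemma 4.1, the Taylor expansions of $d_i,h,b_\nu$ satisfy (3.3).

The map $t\mapsto\tau Q(t)$ extends to a $\kappa$-linear map $\kappa^q\to V$, where $V$ is as in section 3. This extension is surjective. Indeed, the products of at most $m$ of the $v_a$ generate $F_mD_{\mathfrak p}$ over $\mathcal O_{\mathfrak p}$, and $\tau(z_i)$ equals $y_i$ plus a constant for $i\le n$. By Lemma 3.2, the $t\in\kappa^q$ which violate (3.4) form a set of codimension at least $n+1$.

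Condition (3.4) is the solvability of a finite linear system over $\kappa$. Its entries are affine functions of $t$. Their coefficients are the residues of finitely many elements of $\mathcal O[1/g]$ which do not depend on $\mathfrak p$. Let $B$ be the algebra generated by these elements. The set $T\subset\operatorname{Spec}B\times\mathbb A^q$ on which the system has no solution is constructible, and Proposition 5.2 applies to it.

There are finitely many charts. Hence we can choose $t\in\mathbb C^q$ such that $Q=Q(t)$ satisfies (3.4) in every chart and at every prime of that chart. Since the system is linear, it is then solvable over $\kappa(\mathfrak p)$.

Suppose that $\overline M\ne0$ satisfies (i) and (ii). Let $\mathfrak p$ be a minimal prime over the common annihilator in $\mathcal O$ of the images of $e_1,\dots,e_k$, and choose a chart $g\notin\mathfrak p$. By Lemma 4.2, the system (3.4) has a solution over $\mathcal O_{\mathfrak p}/\mathfrak p^{\langle13m\rangle}$. This means that
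$$b_\nu\in F_mD_{\mathfrak p}\,c+\sum_iF_{3m-s}D_{\mathfrak p}\,d_i\varepsilon_i+\mathfrak p^{\langle13m\rangle}(F_{3m}D_{\mathfrak p})^k\qquad(\nu\ge1).$$
The first two summands vanish in $\overline M_{\mathfrak p}$. So in this module each $b_\nu$, $\nu\geq1$, is obtained from the $e_i$ by operators of order at most $3m$ with coefficients in $\mathfrak p^{\langle13m\rangle}$.

Substitute these expressions into (ii) and use $m+s\le2m$. We obtain a relation $e=Ge$, where $G$ has order at most $5m$ and coefficients in $\mathfrak p^{\langle11m\rangle}$. This contradicts Lemma 4.3. ♠

*Proof of Theorem 1.2.* Choose generators $e_i$ and operators $d_i$ as in Definition 1.1, and take $h=1$. Choose $s$ so large that the hypotheses of Proposition 6.1 hold and $e_i\in\sum_{\nu\ge0}F_sD\,b_\nu$ for all $i$. Let $Q_\nu$ and $c$ be given by the proposition. In $\overline M=M/Dc$ we have $b_0=-\sum Q_\nu b_\nu$, so (ii) holds. Hence $M=Dc$. ♠

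## 7. Stable rank and vector bundles.

*Proof of Theorem 1.3.* By assumption there are operators $\Lambda\colon E\to\mathbf 1$ and $A\in D$ with
$$\Lambda\Phi+Aa=1.\tag{7.1}$$
Let $\sigma_i$ and $\mu_i$ be finitely many sections generating $E$ and $E^*$, respectively. We apply Lemma 5.1 four times.

By (7.1) and Leibniz's rule, $\min\{\nu_x(\Phi),\nu_x(a)\}$ is bounded on $X$. Applied to $\Phi$ and the operators $\sigma_ia$, the lemma gives a section $\sigma_0$ of $E$ such that $\Phi+\sigma_0a$ has bounded vanishing order. Replacing $\Phi$ by this operator and $A$ by $A-\Lambda\sigma_0$, we may assume that $\Phi$ has bounded vanishing order.

Applied to the operators $\mu_i\Phi$, the lemma gives a section $\lambda$ of $E^*$ such that $d=\lambda\Phi\in D$ has bounded vanishing order. Then so does $\lambda$.

The sections $\lambda(\sigma_i)\sigma_j-\lambda(\sigma_j)\sigma_i$ are annihilated by $\lambda$. Since $E$ has rank at least two, the least of their vanishing orders at $x$ is $\nu_x(\lambda)$. The lemma gives a section $\sigma$ of bounded vanishing order with $\lambda(\sigma)=0$.

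Applied finally to the functions $\mu_i(\sigma)$, it gives a section $\mu$ of $E^*$ such that $h=\mu(\sigma)$ has bounded vanishing order.

Now apply Proposition 6.1 to $M=D/Dd$ with $e_1=1$, $b_0=\mu\Phi$ and $b_1=a$. We take $s$ large enough to bound also the orders of $\Lambda$ and $A$. Let $Q$ be the resulting operator, and put $\Psi=\sigma Q$.

The operators $\Lambda'(\Phi+\Psi a)$, where $\Lambda'\colon E\to\mathbf 1$ is any differential operator, form a left ideal $I\subset D$. Taking $\Lambda'=\lambda$ and $\Lambda'=\mu$ shows that $I$ contains $d$ and $\mu\Phi+hQa$. Thus $D/I$ is a quotient of $M$ satisfying (i). By (7.1),
$$1\equiv(A-\Lambda\Psi)\,a\pmod I,$$
and $A-\Lambda\Psi$ has order at most $m+s$. So (ii) holds as well, and $I=D$. ♠

*Proof of Corollary 1.4.* (a) The stable rank is at most two by Theorem 1.3. A finitely generated stably free module whose rank is at least the stable rank is free [MRo, chapter 11].

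To see that the stable rank is not one, take $f\in\mathcal O$ without critical points [For], normalized to have a zero. By Theorem B there is a vector field $v$ with $v(f)=1$. Then $vf-fv=1$, so $v$ and $f$ generate the unit ideal. If $v+Qf$ were left invertible, it would have order zero. Comparing symbols, $v$ would vanish on $\{f=0\}$, which is false.

(b) By Grauert's theorem [Gra], $E\oplus\mathbf 1^k$ and $E'\oplus\mathbf 1^k$ are holomorphically isomorphic. By induction it suffices to cancel one trivial summand, which we do by the argument of Bass [Bas].

Let $S\colon E'\oplus\mathbf 1\to E\oplus\mathbf 1$ be a differential operator with a differential inverse, and let $(\Phi,a)$ be its restriction to $\mathbf 1$. By Theorem 1.3 there are $\Psi$ and $\Lambda$ such that $\Phi_1=\Phi+\Psi a$ satisfies $\Lambda\Phi_1=1$. Compose $S$ successively with the invertible operators
$$(u,f)\mapsto(u+\Psi f,f),\qquad(u,f)\mapsto(u,f+(1-a)\Lambda u),\qquad(u,f)\mapsto(u-\Phi_1f,f).$$
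This changes $(\Phi,a)$ into $(\Phi_1,a)$, then into $(\Phi_1,1)$, and then into $(0,1)$. The resulting operator and its inverse are the identity on $\mathbf 1$. They induce mutually inverse differential operators between the quotients $E'$ and $E$. ♠

## 8. Generators of left ideals.

The $\mathcal O$-module $F_pD$ has rank $\binom{p+n}{n}$. A comparison of ranks therefore shows that any two nonzero operators $P,P_0\in D$ satisfy a relation
$$rP=r'P_0,\qquad r,r'\in D\setminus\{0\}.\tag{8.1}$$

*Proof of Theorem 1.5 (c).* Let $P_1,\dots,P_k$ generate $I$ and have order at most $p$. Then $h^{p+1}P_i\in Dh$, so $I/Dh$ is uniformly torsion. It is cyclic by Theorem 1.2. ♠

*Proof of Theorem 1.5 (a).* Let $I$ be generated by nonzero operators $P_1,\dots,P_k$. By the Weierstrass theorem we can write $P_i=fP_i'$, where $f\in\mathcal O$ and the $P_i'$ have no common zero. Lemma 5.1, applied to the $P_i'$, gives $P_0=\sum f_iP_i\in I$ with
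$$\nu_x(P_0)\le\min_i\nu_x(P_i)+1\qquad(x\in X).$$

Fix $i$ and choose a relation $rP_i=r'P_0$ as in (8.1). Dividing on the left by a function, we may assume that $r$ and $r'$ have no common zero.

Let $w_x(P)$ be the weight of $\operatorname{in}(P)$ in a local coordinate centered at $x$. It is additive by (3.2), and
$$\nu_x(P)-\operatorname{ord}P\le w_x(P)\le\nu_x(P).$$
If $\nu_x(r)>0$, then $\nu_x(r')=0$, and hence
$$w_x(r)=w_x(r')+w_x(P_0)-w_x(P_i)\le1+\operatorname{ord}P_i .$$
Thus $\nu_x(r)\le1+\operatorname{ord}P_i+\operatorname{ord}r$ at every point. The module $I/DP_0$ is therefore uniformly torsion, and it is cyclic by Theorem 1.2. ♠

*Proof of Theorem 1.5 (b) and (d).* We may assume that $k\ge2$. Choose a discrete sequence of distinct points $x_j\in X$, and local coordinates $\zeta_1,\dots,\zeta_n$ centered at each of them. By Theorem B there is $u\in\mathcal O$ whose Taylor series at $x_j$ has lowest homogeneous term $\zeta_1^j$. If $n\ge2$, there is likewise $v\in\mathcal O$ with lowest homogeneous term $\zeta_2^j$. Put
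$$f_i=u^{i-1}v^{k-i}\quad(1\le i\le k),\qquad I=Df_1+\cdots+Df_k .$$

Fix $x=x_j$. Let $\mathcal O_x$ and $D_x$ now denote the rings of germs at $x$, and let $\mathfrak m_x\subset\mathcal O_x$ be the maximal ideal. Consider the module
$$\Delta=D_x/D_x\mathfrak m_x\cong\mathbb C[\partial_1,\dots,\partial_n].$$
Its subspace $\Delta_j$ of polynomials of degree less than $j$ is annihilated by $\mathfrak m_x^j$, and hence by $u$ and $v$. An operator of order $m$ maps $\Delta_j$ into $\Delta_{j+m}$.

The germs $u,v$ have no common factor, so they form a regular sequence. Therefore every relation $\sum a_if_i=0$ in $\mathcal O_x$ has all its coefficients in the ideal $(u,v)$. Since $D_x$ is a free right $\mathcal O_x$-module, the relations among the $f_i$ over $D_x$ are generated by those over $\mathcal O_x$. It follows that for arbitrary $\eta_1,\dots,\eta_k\in\Delta_j$ there is a $D_x$-linear map $D_xI\to\Delta$ sending $f_i$ to $\eta_i$.

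Suppose that $I$ is generated by $k-1$ elements $\sum_iQ_{ai}f_i$, and let $m$ bound the orders of the $Q_{ai}$. A homomorphism is determined by its values on generators, so the linear map
$$\Delta_j^k\to\Delta_{j+m}^{k-1},\qquad(\eta_i)\mapsto\Bigl(\sum_iQ_{ai}\eta_i\Bigr)_a ,$$
is injective. Hence
$$k\binom{j-1+n}{n}\le(k-1)\binom{j+m-1+n}{n}$$
for every $j$. This fails for large $j$, which proves (b).

For (d), take the module $(D/Du)^k$, which is torsion by (8.1). Its standard generators can also be sent to arbitrary elements of $\Delta_j$. The same count shows that it cannot be generated by $k-1$ elements. ♠

*Proof of Corollary 1.6.* For a nonzero operator $P$, the function $x\mapsto\nu_x(P)$ is finite and upper semicontinuous, so it is bounded on $U$. Hence $D(U)\otimes_DM$ is uniformly torsion, and it is cyclic by Theorem 1.2.

If $0\ne P_0\in I$, then (8.1) shows in the same way that $D(U)I/D(U)P_0$ is uniformly torsion, hence cyclic.

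The ring of germs of differential operators is Noetherian [Bjö], and finitely many germs are defined near a common closed ball. The last assertion follows by taking $U$ to be this ball. ♠
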